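\documentclass[aps,pra,onecolumn,eqsecnum,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\KF{k_{\rm F}}
\def\SF{S_{\rm F}}
\def\GF{G_{\rm F}}
\def\jr{\langle r\rangle}
\def\half{\tfrac12}
\def\eps{\varepsilon}
\def\cO{{\cal O}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Correlations in the low-density Fermi gas near resonance:\\
Critical Line, Fold, and Absence of Dimerization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The optimized Fermi-hypernetted chain equations of an attractive Fermi
gas lose their solution before the vacuum scattering length $a_0$
diverges. This was found numerically and has been attributed to a
divergent in-medium scattering length $a$, that is, to dimers bound by
phonon exchange. We solve the problem analytically, with error bounds,
for the FHNC-EL//0 equations at low density and bounded interactions
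near the first resonance. There are exactly two dilute solutions for
$|a_0|<|a_0^c|$ and none beyond. The critical line is
$1/(\KF|a_0^c|)=\frac54(\KF R)^{-2/5}-\frac{3}{2\pi}+o(1)$, where $R$ is
an explicit length determined by the two-body problem. On this line the
two solutions merge in a square-root branch point. The in-medium
scattering length stays finite, with $a/a_0\to5/4$ for every such
interaction, and the induced interaction binds no pair. Phonons are
neither necessary nor sufficient for the effect. When the
short-wavelength part of the induced interaction is removed, the solution
exists up to a value of $\KF|a_0|$ that does not depend on the range. The
coefficient that drives the instability is the energy of a three-particle
state which the Pauli principle forbids for two spin components.
\end{abstract}
\maketitle

\section{Introduction}

Feshbach resonances allow the scattering length $a_0$ of a two-component
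Fermi gas to be tuned through infinity while the range $\sigma$ of the
interaction stays fixed \cite{GPS}. For $\KF|a_0|\ll1$ much is known. The
energy expansion of Huang and Yang \cite{HY} has been proved for
repulsive interactions \cite{GHNS}, and universal corrections to the gap
of Gor'kov and Melik-Barkhudarov \cite{GMB} have been calculated
\cite{Beane}. Stronger coupling calls for resummations. One of the most
developed is the Fermi-hypernetted chain Euler-Lagrange (FHNC-EL) method
\cite{Clark,Kro}, which sums ring and ladder diagrams self-consistently.

Fan, Krotscheck, Lichtenegger, Mateo and Zillich \cite{FKLMZ} applied its
basic version, FHNC-EL//0, to square-well and Lennard-Jones gases. Their
principal finding was that the solution disappears at a finite negative
$a_0$, far from the spinodal point, after a steep rise of the in-medium
scattering length $a$. They extrapolated this rise to a divergence and
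interpreted it as dimerization caused by phonon exchange. The same
behavior was later found for the P\"oschl-Teller interaction \cite{PT}
and in calculations that include exchange diagrams and superfluid
propagators \cite{FK}. The dimerization picture is still in use
\cite{Shi}. To our knowledge the evidence has been entirely numerical,
and neither the location nor the type of the singularity has been
derived.

We determine both here. At low density the solution ends on the line
\begin{equation}
\frac{1}{\KF|a_0^c|}=\frac54\,(\KF R)^{-2/5}-\frac{3}{2\pi}
+\cO\bigl((\KF\sigma)^{1/5}\bigr),
\label{eq:line}
\end{equation}
with the length $R$ of Eq.~(\ref{eq:K}). It ends by merging with a second
solution, and the in-medium scattering length $a_c$ at that point is
finite:
\begin{equation}
\frac{a_c}{a_0^c}=\frac54\left[1+\frac{45}{28\pi}(\KF R)^{2/5}
+\cO\bigl((\KF\sigma)^{3/5}\bigr)\right].
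\label{eq:ratio}
\end{equation}
Thus the loss of solutions reported in Ref.~\onlinecite{FKLMZ} is a true
property of the equations, but it is a fold and not a pole. Since
$\KF|a_0^c|\to0$ as $\KF\sigma\to0$, the physical branch does not survive
the zero-range limit at any fixed $\KF a_0<0$.

Several ideas used below have precedents. The classical hypernetted chain
equation is known, from numerical work, to lose its solution at finite
compressibility \cite{Brey} along a line of square-root branch points
\cite{Belloni}. Expansion about a zero-energy resonance is standard for
linear problems \cite{KS}. Massignan, Yegovtsev and Gurarie \cite{MYG}
used it for the Gross-Pitaevskii equation of a Bose polaron, and obtained
fractional powers of a range defined by the resonance function. A
different closed pair equation, for repulsive bosons, has been analyzed
rigorously in Ref.~\onlinecite{CJL}. Our tool is the Lyapunov-Schmidt
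reduction. The work lies in making it uniform over the three length
scales $\sigma\ll|a_0|\ll\KF^{-1}$.

Section~\ref{sec:theory} states the equations and puts them in integral
form. Section~\ref{sec:red} reduces them to one equation for one
amplitude. Section~\ref{sec:results} contains the two theorems and
discusses the origin of the instability. The estimates of the medium
terms are proved in Appendix~\ref{app:est}, and the positivity of $R^2$
in Appendix~\ref{app:K}.

\section{Many-Body Theory}
\label{sec:theory}

\subsection{Euler equations}

We set $\hbar^2/m=1$ and $\sigma=1$, so that $t(k)=k^2/2$. The density is
$\rho=\KF^3/3\pi^2$. A hat denotes the Fourier transform without a
density factor, and $*$ denotes convolution. Unmarked integrals run over
$\mathbb R^3$. The free structure factor is $\SF=\frac32p-\frac12p^3$ for
$p=k/2\KF<1$, and $\SF=1$ otherwise.

Write $\Gamma=\psi^2-1$ for the direct correlation function
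$\Gamma_{\rm dd}$, $w$ for the induced interaction and $V$ for the
particle-hole interaction. All three are radial. The FHNC-EL//0 equations
\cite{FKLMZ} are
\begin{align}
S&=\SF\left[1+2\rho\SF^2\hat V/t\right]^{-1/2},&
V&=\psi^2v+|\nabla\psi|^2+\Gamma w,\nonumber\\
\rho\hat w&=-t\left[\frac1{\SF}-\frac1S\right]^2
\left[\frac S{\SF}+\frac12\right],&
\rho\hat\Gamma&=\frac{S-\SF}{\SF^2}.
\label{eq:fhnc}
\end{align}
Introduce the pairing interaction $W=V+w$ and the function
$\hat x=S/\SF-1=\rho\SF\hat\Gamma$. The first equation says
$\rho\hat V=-t\hat x(1+\hat x/2)/[\SF^2(1+\hat x)^2]$. Adding
$\rho\hat w$, we find that for $\hat x>-1$ the system is equivalent to
\begin{equation}
\hat W=-\frac{t\hat\Gamma}{\SF},\qquad
W=\psi^2(v+w)+|\nabla\psi|^2,\qquad
\hat w=Q(\hat x)\,\hat x\,\hat W,\qquad
Q(\xi)=\frac{3/2+\xi}{(1+\xi)^2}.
\label{eq:W}
\end{equation}
The in-medium scattering length of Ref.~\onlinecite{FKLMZ} is
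$a=\hat W(0)/4\pi$.

\subsection{Interactions near resonance}

Let $\jr=1+r$. We take $v=v_*/(1+\tau)$ with $\tau$ small and assume
three things about the radial potential $v_*$.
\begin{enumerate}
\item[(a)] It obeys $|v_*|\le C\jr^{-4}$.
\item[(b)] For some $r_1\ge0$, $v_*\ge0$ for $r<r_1$ and $v_*\le0$ for
$r>r_1$.
\item[(c)] It is at its first resonance: $\nabla^2\phi=v_*\phi$ has a
bounded radial solution $\phi>0$ with $r\phi\to1$.
\end{enumerate}
This covers the square well, the P\"oschl-Teller potential, and the
Lennard-Jones potential with its core cut off at any finite height.

We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ if also
$g\lesssim f$. These constants, and those in $\cO(\cdot)$, depend only on
$v_*$. With $G=1/4\pi r$ and $Y_0=v_*\phi$ we have
\begin{equation}
\phi=-G*Y_0\asymp\jr^{-1},\qquad \int Y_0=-4\pi,\qquad
T\equiv-\int\phi Y_0=\int|\nabla\phi|^2>0 .
\end{equation}
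The length $R$ is defined by
\begin{equation}
\frac{4\pi^3}{R^2}=K\equiv-\int\phi^2\,\nabla^2(\phi^2*\phi^2)
=\int\frac{d^3k}{(2\pi)^3}\,k^2\bigl[\widehat{\phi^2}(k)\bigr]^3 .
\label{eq:K}
\end{equation}
Assumption (b) is used only in Appendix~\ref{app:K}, to show that $K>0$.

\subsection{Integral form of the equations}

The exchange hole $\mu=\frac\rho2[3j_1(\KF r)/\KF r]^2$ is a probability
density with $\hat\mu=1-\SF$. The Pauli-blocked Green's function
$\GF=G-G*\mu$ has the transform $\SF/k^2$. Define
\begin{equation}
u=\psi-1,\qquad n=u^2,\qquad Y=W-\half\nabla^2n,\qquad
h=\mu*W=\mu*Y+\half(\nabla^2\mu)*n .
\label{eq:defs}
\end{equation}
The subtraction in $Y$ matters: near resonance $W(r)$ is of order
$a_0^2$, whereas $Y(r)$ is only of order $a_0$. On radial functions we
use the norms
\begin{gather}
\|f\|_X=\|f\|_\infty+\|f\|_1,\qquad
|f|_*=\|f\|_\infty+\int|f|/\jr,\nonumber\\
\|u\|_U=\sup\jr|u|+\sup\jr^2|\nabla u|+\KF^{1/2}\|u\|_2 .
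\end{gather}
The {\em size\/} of a solution is $\|u\|_U+\|Y\|_X$.

Consider a solution of finite size with $\psi\ge\frac12$. The first of
Eqs.~(\ref{eq:W}) reads $\half\nabla^2\Gamma=W-h$, that is,
$\nabla^2u=Y-h$. With $\half\nabla^2n=u\nabla^2u+|\nabla u|^2$, the
second becomes $Y+u(Y-h)=\psi^2(v+w)$. Therefore
\begin{align}
u&=-\GF*Y-\half\mu*n,\label{eq:u}\\
Y&=v\psi+N,\qquad N\equiv\psi w+uh/\psi .\label{eq:Y}
\end{align}
No harmonic function can be added in Eq.~(\ref{eq:u}), because all terms
are square integrable. Every step can be reversed. We also obtain
\begin{equation}
\psi\,(-\nabla^2+v+w)\,\psi=h,\qquad a=\frac1{4\pi}\int Y,
\label{eq:BG}
\end{equation}
the latter because $\hat W=\hat Y-t\hat n$ and $n$ is integrable.

We regard Eq.~(\ref{eq:u}) as defining $u$ in terms of $Y$. Then $W$,
$h$, $x$, $w$ and $N$ are functions of $Y$ as well. We write
\begin{equation}
u=-G*Y+E,\qquad E=G*\mu*Y-\half\mu*n,\qquad
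J(u)=\int\phi\,u\sum_{j=1}^3\partial_jn*\partial_jn .
\label{eq:E}
\end{equation}
Appendix~\ref{app:est} proves the following bounds.

\begin{lemma}\label{lem}
Let $\KF$ be small and $B\ge1$. Set $\eps=\KF B$, $\delta=\KF^3B^4$ and
$\eta=\delta+\eps^2$. Assume $\delta\le1$, so that $\eps\le\KF^{1/4}$.
For complex radial $Y$ with $\|Y\|_X\le B$, Eq.~(\ref{eq:u}) has a unique
solution with $\|u\|_U\le c/\KF$, where $c$ is a small constant. It
satisfies
\begin{equation}
\|u\|_U\lesssim B,\qquad
|E|+\jr|\nabla E|+\|x\|_1+\|h\|_{3/2}\lesssim\eps,\qquad
\|\mu*n\|_\infty\lesssim\eps^2 .
\label{eq:L1}
\end{equation}
If $|\psi|\ge\frac12$, then $u\in U$ and $N\in X$ are holomorphic in $Y$,
and
\begin{gather}
\|N\|_X\lesssim B(\eps+\delta),\qquad |N|_*\lesssim B\delta+\eps^2,
\label{eq:L2}\\
\int\phi N=\tfrac34\rho J(u)+\cO(\eta),\label{eq:L3}\\
\int N=-\frac{9\KF}{16\pi^2}\hat Y(0)^2
-\frac1{2\pi^2}\int_0^{2\KF}\!dk\,\SF(1-\SF)\hat Y^2+\cO(B\eta).
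\label{eq:L4}
\end{gather}
\end{lemma}

\section{Reduction to one amplitude}
\label{sec:red}

\subsection{General derivation}
\label{ssec:general}

We prescribe the amplitude $b$ of the resonance function in $\psi$ and
solve for the coupling $\tau$. Put
\begin{equation}
Y=bY_0+Z,\qquad\int\phi Z=0,\qquad\beta=\tau b,\qquad
\lambda=\frac{T\tau}{4\pi}.
\end{equation}
The operator $Af=f+v_*(G*f)$ satisfies $AY_0=0$ and $\int\phi Af=0$.
Multiplying Eq.~(\ref{eq:Y}) by $1+\tau$ gives
\begin{equation}
AZ+\beta Y_0=F\equiv v_*(1+E)+(1+\tau)N-\tau Z .
\label{eq:LS}
\end{equation}
Integration against $\phi$ yields the exact relation
\begin{equation}
b\lambda=1-\frac1{4\pi}\int Y_0E-\frac{1+\tau}{4\pi}\int\phi N .
\label{eq:solv}
\end{equation}

{\em The linear problem.\/} The map $f\mapsto v_*(G*f)$ is compact on
$X$, by Eq.~(\ref{eq:newton}) and the Arzel\`a-Ascoli theorem. Hence
$(Z,\beta)\mapsto(AZ+\beta Y_0,\int\phi Z)$ is the identity plus a
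compact operator on $X\times\mathbb C$. Suppose it annihilates
$(Z,\beta)$. Integration against $\phi$ gives $\beta=0$. Then $G*Z$ is a
regular radial zero-energy solution, hence a multiple of $\phi$. So $Z$
is a multiple of $Y_0$, and $\int\phi Z=0$ forces $Z=0$. By the Fredholm
alternative the map has a bounded inverse. If $AZ+\beta Y_0=F$ and
$\int\phi Z=0$, it follows that
\begin{equation}
\|Z\|_X+|\beta|\lesssim\|F\|_X,\qquad
\|Z-F\|_X+|\beta|\lesssim|F|_* .
\label{eq:lin}
\end{equation}
The second bound holds because $(Z-F,\beta)$ is mapped to
$(-v_*(G*F),-\int\phi F)$.

{\em The vacuum.\/} For $E=N=0$, Eq.~(\ref{eq:LS}) is linear in
$(Z,\beta)$. Its solution is analytic at $\tau=0$, and
Eq.~(\ref{eq:solv}) gives $b\lambda=1$. The vacuum scattering solution is
therefore $\psi_0=\phi/\lambda+\cO(1)$, and
\begin{equation}
-1/a_0=\lambda+\cO(\lambda^2)
\label{eq:a0}
\end{equation}
is an analytic, increasing function of small $\lambda$.

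{\em The nonlinear problem.\/} Let $b_1=(\delta_0/\KF^3)^{1/4}$ and let
$b$ lie in the complex domain
\[
{\rm Re}\,b>|b|/2,\qquad b_0/2<|b|<2b_1 .
\]
We consider the ball $\|Z\|_X+|\beta|\le\theta|b|$. The constant $\theta$
is chosen small first, then $b_0$ large and $\delta_0$ small, and finally
$\KF$ small. Lemma~\ref{lem} applies with $B\asymp|b|$, and from now on
$\eps=\KF|b|$ and $\delta=\KF^3|b|^4$. Since
\begin{equation}
\psi=1+b\phi-G*Z+E
\label{eq:psi}
\end{equation}
and $|G*Z|\lesssim\theta|b|\phi$, we have ${\rm Re}\,\psi\ge\frac34$ on
the ball.

Evaluate $F$ with $\tau=\beta/b$ and solve the linear problem. This
defines a holomorphic map of $(Z,\beta)$. Because
$\|F\|_X\lesssim1+|b|(\eps+\delta+\theta^2)$, it sends the ball into the
concentric ball of one tenth the radius. By Cauchy's estimate it is a
contraction on the ball of half the radius. So it has exactly one fixed
point, which is holomorphic in $b$ and real for real $b$. Absorbing the
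term $\tau Z$ in Eq.~(\ref{eq:lin}), we find at the fixed point
\begin{equation}
\|Z\|_X\lesssim1+|b|(\eps+\delta),\qquad
|Z|_*+|\beta|+\|Z-N\|_X\lesssim M\equiv1+|b|\delta .
\label{eq:Z}
\end{equation}
For the last term we used $F-N=v_*(1+E)+\beta(N-Z)/b$.

\subsection{Analysis of the reduced equation}
\label{ssec:reduced}

We now evaluate Eq.~(\ref{eq:solv}). We need the two integrals
\begin{equation}
\int_0^{2\KF}\!dk\,(1-\SF)=\frac34\KF,\qquad
\int_0^{2\KF}\!dk\,\SF(1-\SF)=\frac{39}{140}\KF .
\label{eq:ints}
\end{equation}
The first gives $(G*\mu)(0)=3\KF/8\pi^2$. By scaling,
$|G*\mu|\lesssim\KF$ and $|\nabla G*\mu|\lesssim\KF^2$. Since $\jr Y_0$
is integrable, Eqs.~(\ref{eq:E}), (\ref{eq:L1}) and (\ref{eq:Z}) give
\begin{equation}
-\frac1{4\pi}\int Y_0E=-\frac{3\KF b}{2\pi}+\cO(\KF+\eta).
\end{equation}

Next let $e=u-b\phi=E-G*Z$. By Eqs.~(\ref{eq:newton}) and (\ref{eq:Z}),
$|e|+\jr|\nabla e|\lesssim M$. The functions $n_\pm=n\pm b^2\phi^2$ then
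obey $|\nabla n_-|\lesssim M|b|\jr^{-2}$ and
$|\nabla n_+|\lesssim|b|^2\jr^{-3}$. We have
\[
J(u)-J(b\phi)=\int\phi e\sum_j\partial_jn*\partial_jn
+b\int\phi^2\sum_j\partial_jn_-*\partial_jn_+ .
\]
Apply Young's inequality with exponents $(4,\frac87,\frac87)$ to the
first term and $(\frac53,\frac53,\frac54)$ to the second. Both are
$\cO(M|b|^4)$. Since $J(b\phi)=-Kb^5$ and $|\tau|\lesssim M/|b|$,
Eq.~(\ref{eq:L3}) becomes
\[
(1+\tau)\int\phi N=-\tfrac34\rho Kb^5+\cO(M\delta+\eps^2).
\]
With $3\rho K/16\pi=\KF^3/4R^2$ we arrive at the reduced equation
\begin{equation}
\lambda(b)=\frac1b-\frac{3\KF}{2\pi}+\frac{\KF^3b^4}{4R^2}
+\cO\left(\frac{\KF+\eta}{|b|}+\delta^2\right).
\label{eq:red}
\end{equation}
The three explicit terms come from vacuum scattering, Pauli blocking and
the induced interaction.

For the in-medium scattering length, Eqs.~(\ref{eq:BG}) and (\ref{eq:Z})
give $4\pi a=-4\pi b+\int N+\cO(M)$. For $k\le2\KF$ we have
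$\hat Y=-4\pi b+\cO(\eps+\|Z\|_X)$. Equations (\ref{eq:L4}) and
(\ref{eq:ints}) then give
$\int N=-(9+\frac{78}{35})\KF b^2+\cO(1+|b|\eta)$, so that
\begin{equation}
a(b)=-b\left[1+\frac{393}{140\pi}\KF b
+\cO\left(\frac1{|b|}+\eta\right)\right].
\label{eq:ab}
\end{equation}

The remainders are holomorphic in $b$. For real $b\in[b_0,b_1]$, Cauchy's
estimate on a disc of radius $b/4$ shows that each derivative costs a
factor $\cO(1/b)$. The remainder in Eq.~(\ref{eq:red}), and also the term
$\KF=\eps/b$, are arbitrarily small fractions of $1/b+\delta/4R^2$ when
$\delta_0$ and $\KF$ are small. Hence
\begin{equation}
\lambda(b)\asymp\frac1b+\delta,\qquad\lambda''(b)>0
\qquad\text{on all of }[b_0,b_1].
\label{eq:convex}
\end{equation}

\section{Results}
\label{sec:results}

\subsection{Stability limit}

Call a real solution of Eqs.~(\ref{eq:fhnc}) {\em dilute\/} if
$\psi\ge\frac12$ and its size is at most $c_0\KF^{-3/4}$. The critical
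solution will have size of order $\KF^{-3/5}$, well inside this class.

\begin{theorem}\label{thm:fold}
Assume (a)--(c). There are $c_0,\tau_0,k_0>0$, depending only on $v_*$,
such that the following holds for $|\tau|\le\tau_0$ and $0<\KF\le k_0$.
\begin{enumerate}
\item[(i)] There is a number $a_0^c(\KF)<0$ obeying Eq.~(\ref{eq:line}).
Equations (\ref{eq:fhnc}) have exactly two dilute solutions if
$a_0^c<a_0<0$, one if $a_0=a_0^c$, and none otherwise. Each has
$\psi\ge\frac34$ and size at most $\frac12c_0\KF^{-3/4}$.

\item[(ii)] At $a_0^c$ the in-medium scattering length obeys
Eq.~(\ref{eq:ratio}). As $a_0\downarrow a_0^c$, its values on the two
branches satisfy
\begin{equation}
a_\pm/a_c-1\sim\pm D\sqrt{1-a_0/a_0^c},
\label{eq:sqrt}
\end{equation}
where $D\to1/\sqrt2$ as $\KF\to0$.

\item[(iii)] Let $\KF\to0$ with $a_0<0$ and $z=\KF^3|a_0|^5/4R^2$ fixed
in $(0,\frac{256}{3125})$. Then $a_\pm/a_0$ tend to the two positive
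roots of
\begin{equation}
y=1+zy^5 .
\label{eq:quintic}
\end{equation}
If instead $\KF\to0$ at fixed $a_0<0$, the lower branch tends to the
vacuum solution, and $|a_+|\asymp(\KF^3|a_0|)^{-1/4}$.

\item[(iv)] For every dilute solution, $-\nabla^2+v+w\ge0$. The in-medium
pair potential has no bound state in any partial wave.
\end{enumerate}
\end{theorem}

By the last sentence of (i), no continuous family of solutions can leave
the dilute class within this parameter region. The theorem therefore
describes every solution that can be reached there by continuation from
the vacuum solution.

{\em Proof.\/} We first show that every dilute solution was found in
Sec.~\ref{sec:red}. Apply Lemma~\ref{lem} with $B=\max(1,\|Y\|_X)$, so
that $\delta\le c_0^4$. By its uniqueness statement, $u$ is the function
of $Y$ constructed there. Put $b=-\int\phi Y/T$. Equations
(\ref{eq:LS})--(\ref{eq:lin}) give
\[
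\|Z\|_X+|\beta|\lesssim1+B(\eps+\delta),\qquad
b\lambda=1+\cO(\eps+B\delta).
\]
The second relation requires $|\tau|B+\KF^3B^5\gtrsim1$, hence
$B\gtrsim\min(\tau_0^{-1},\KF^{-3/5})$. For small $c_0$, $\tau_0$ and
$k_0$, the first relation then makes $\|Z\|_X+|\beta|$ an arbitrarily
small fraction of $B$. Thus $|b|\asymp B$, $b_0\le|b|\le b_1$, and
$(Z,\beta)$ lies in the ball of Sec.~\ref{ssec:general}. Positivity of
$\psi(0)$ in Eq.~(\ref{eq:psi}) forces $b>0$. The solution is therefore
the fixed point belonging to $b$.

Conversely, each root $b\in[b_0,b_1]$ of $\lambda(b)=T\tau/4\pi$ gives a
real solution with $\psi\ge\frac34$ and $|\hat x|<1$. By
Eq.~(\ref{eq:convex}) it has $\delta\lesssim\tau_0$. Its size is then at
most $\frac12c_0\KF^{-3/4}$ if $\tau_0$ is small. We also take $\tau_0$
so small that $\lambda(b_0)$ and $\lambda(b_1)$ exceed $T\tau_0/4\pi$.
This is possible uniformly in $\KF$, again by Eq.~(\ref{eq:convex}).

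Let $b_*=R^{2/5}\KF^{-3/5}$. Differentiating Eq.~(\ref{eq:red}) gives
\[
b^2\lambda'(b)=-1+(b/b_*)^5\,[1+\cO(\delta)]+\cO(\KF+\eta).
\]
The strictly convex function $\lambda$ thus has an interior minimum at
some $b_c\asymp b_*$. There $\eps\asymp\KF^{2/5}$ and
$\delta\asymp\KF^{3/5}$, so
\begin{equation}
b_c=b_*[1+\cO(\KF^{3/5})],\qquad
\lambda(b_c)=\frac5{4b_*}-\frac{3\KF}{2\pi}+\cO(\KF^{6/5}),\qquad
\lambda''(b_c)=\frac{5+o(1)}{b_*^3}.
\label{eq:bc}
\end{equation}
There are two roots, one or none according as $T\tau/4\pi$ is above, at
or below $\lambda(b_c)$. With Eq.~(\ref{eq:a0}) this proves (i).

Multiply $-a(b_c)$ from Eq.~(\ref{eq:ab}) by $\lambda(b_c)$. Since
$\KF b_*=(\KF R)^{2/5}$ and $\frac{393}{140}-\frac65=\frac{45}{28}$, this
gives Eq.~(\ref{eq:ratio}). Equation (\ref{eq:sqrt}) follows from
Taylor's formula at $b_c$, because
$b_c^2\lambda''(b_c)/2\lambda(b_c)\to2$ and $a'(b_c)\to-1$. This proves
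(ii).

At fixed $z$, Eq.~(\ref{eq:red}) gives
$|a_0|\lambda(y|a_0|)\to1/y+zy^4$ locally uniformly in $y>0$, while
$a/b\to-1$. The minimum $\frac54(4z)^{1/5}$ of the limit is below $1$
exactly when $z<\frac{256}{3125}$. This gives Eq.~(\ref{eq:quintic}). At
fixed $a_0$, the root below $b_c$ has $b\lambda\le2$ and stays bounded.
Then $E$ and $N$ tend to zero, and Eq.~(\ref{eq:LS}) becomes the vacuum
equation. The root above $b_c$ tends to infinity, so
$\delta\asymp\lambda$ by Eq.~(\ref{eq:convex}). This proves (iii).

Finally, write a smooth, compactly supported function, not necessarily
radial, as $f=\psi g$. By Eq.~(\ref{eq:BG}), and then by the H\"older and
Sobolev inequalities,
\[
\int|\nabla f|^2+(v+w)|f|^2=\int\psi^2|\nabla g|^2+\int h|g|^2
\ge\left(\tfrac14-C\|h\|_{3/2}\right)\int|\nabla g|^2 .
\]
Since $\|h\|_{3/2}\lesssim\eps$ is small, (iv) follows. \hfill$\square$

\medskip
On the physical branch $|a|$ rises with a slope that becomes infinite,
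and then the solution ceases to exist. In a numerical calculation this
closely resembles a divergence. Equation (\ref{eq:sqrt}) distinguishes
the two: $(a-a_c)^2$, and not $1/a$, vanishes linearly at the endpoint.
The Landau parameter of Ref.~\onlinecite{FKLMZ} obeys
$1+F_0^s=[1+\hat x(0)]^{-2}$ with $\hat x(0)=-3\KF a/2\pi$. It inherits
the square-root singularity but is only of order $(\KF R)^{2/5}$. This
accounts for the observation that $F_0^s$ drops abruptly while staying
far from $-1$. On the other hand, the critical value of $\sigma/a_0$ is
not universal. It vanishes as $(\KF\sigma)^{3/5}$ with an amplitude that
depends on $R/\sigma$.

\subsection{Correlation functions and pairing}

At the fold $M=\cO(1)$, so $\psi=b_c\phi+\cO(1)$ uniformly in $r$.
Comparison with $\psi_0=\phi/\lambda+\cO(1)$ gives, on the critical line,
\begin{equation}
\frac{\max_r\,[1+\Gamma(r)]}{\max_r\psi_0^2(r)}\to\frac{25}{16}
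\qquad(\KF\to0).
\end{equation}
The enhancement of the short-distance peak is finite as well.

For $k\le2\KF$ we have $\hat W=\hat Y-t\hat n=-4\pi b_c[1+o(1)]$. The
Fermi-surface average $a_{\rm F}$ of $\hat W/4\pi$ therefore also
satisfies $a_{\rm F}/a_0\to5/4$. In the gap formula
$\Delta_{\rm F}\propto\exp(\pi/2\KF a_{\rm F})$ of
Ref.~\onlinecite{FKLMZ}, the {\em exponent\/} is then $4/5$ of its
dilute-gas value, although both $\KF|a_0|$ and $\KF\sigma$ tend to zero.
Perturbation theory for the dilute gas changes only the prefactor
\cite{GMB,Beane}. Gaps computed from Eqs.~(\ref{eq:fhnc}) near the
critical line should be read with this in mind.

\subsection{Origin of the instability}
\label{ssec:origin}

To see which wavelengths cause the fold, we replace the third of
Eqs.~(\ref{eq:W}) by
\begin{equation}
\hat w=[\gamma+\Theta(k/\KF)]\,Q(\hat x)\,\hat x\,\hat W .
\label{eq:mod}
\end{equation}
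Here $\gamma\ge0$, and $\Theta$ is real, radial, smooth and compactly
supported. Constants may now depend on $\gamma$ and $\Theta$.

\begin{theorem}\label{thm:cut}
(i) If $\gamma>0$, parts (i), (iii) and (iv) of Theorem~\ref{thm:fold}
hold with $R$ replaced by $R/\sqrt\gamma$, and $a_c/a_0^c\to5/4$,
whatever $\Theta$ is.

(ii) If $\gamma=0$, there are $c_1,c_2,\tau_0>0$ such that for
$0<\tau\le\tau_0$ and $\KF|a_0|\le c_2$ there is exactly one solution
with $\psi\ge\frac12$ and size at most $c_1/\KF$. If $\Theta(0)=1$, it
satisfies
\begin{equation}
\frac a{a_0}=1+\frac{183}{140\pi}\KF|a_0|
+\cO\left(\KF^2a_0^2+\frac{\sigma}{|a_0|}\right).
\label{eq:univ}
\end{equation}
\end{theorem}

{\em Proof.\/} Appendix~\ref{app:mod} adapts Lemma~\ref{lem}. For
$\gamma>0$ the only changes are a factor $\gamma$ in Eq.~(\ref{eq:L3})
and a factor $\gamma+\Theta(0)$ in the first term of Eq.~(\ref{eq:L4}).
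The proof of Theorem~\ref{thm:fold} then gives (i).

For $\gamma=0$ the lemma requires only that $\eps$ be small, and it holds
with $\delta$ and $J$ replaced by zero. Section~\ref{sec:red} therefore
applies with $b_1$ a small multiple of $1/\KF$, and gives
$b\lambda(b)=1-3\KF b/2\pi+\cO(\KF+\eps^2)$. By Cauchy's estimate,
$\lambda$ decreases strictly from $\lambda(b_0)\asymp1/b_0$ to
$\lambda(b_1)\asymp1/b_1$. For small $\tau_0$ and $c_2$ there is exactly
one root, and the corresponding solution has size $\cO(|a_0|)$. The first
paragraph of the proof of Theorem~\ref{thm:fold}, now with
$B\gtrsim1/\tau_0$, excludes other solutions. Equation (\ref{eq:univ})
follows from Eq.~(\ref{eq:ab}) and
$\frac{393}{140}-\frac32=\frac{183}{140}$. \hfill$\square$

\medskip
Take $\gamma=1$ and $\Theta=-1$ for $k\le\Lambda\KF$, with any fixed
$\Lambda$. This deletes phonon exchange and leaves both terms of
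Eq.~(\ref{eq:line}) unchanged. Take instead $\gamma=0$ and $\Theta=1$ for
$k\le\Lambda\KF$. This keeps phonon exchange in full and removes the
fold. The effect comes from the wave numbers $k\sim1/\sigma$ that
dominate the integral (\ref{eq:K}).

That integral has a three-body meaning. For
$\Phi=\phi(r_{12})\phi(r_{13})\phi(r_{23})$,
\begin{equation}
\int d^3r_{12}\,d^3r_{13}\Bigl[\half\sum_i|\nabla_i\Phi|^2
+\sum_{i<j}v_*(r_{ij})\Phi^2\Bigr]=-\tfrac34K .
\label{eq:three}
\end{equation}
Indeed, $|\nabla\phi|^2+v_*\phi^2=\half\nabla^2\phi^2$, so each of the
three pair terms contributes $-K/2$. Each of the three cross terms has
the form
$\frac14\phi^2(r_{23})\nabla_1\phi^2(r_{12})\cdot\nabla_1\phi^2(r_{13})$
and contributes $K/4$. Thus $K>0$ says that a totally symmetric
three-particle state has negative energy at the two-body threshold.
Fermions with two spin states cannot occupy such a state.

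The following comparison is formal and is not used in the theorems. For
$\nu$ spin states, the free two- and three-body distribution functions at
contact are $g_2=1-1/\nu$ and $g_3=g_2(1-2/\nu)$. With pair factors
$1+b\phi$, the leading two- and three-body clusters of the Jastrow energy
per particle are
\[
2\pi\rho g_2(\lambda b^2-2b)-\tfrac18\rho^2g_3Kb^6 .
\]
Stationarity in $b$ reproduces the first and third terms of
Eq.~(\ref{eq:red}), but with the third multiplied by $1-2/\nu$. The
FHNC-EL//0 equations have $1$ in place of this factor. For $\nu=2$ the
factor vanishes, which corresponds to case (ii) of
Theorem~\ref{thm:cut}. We therefore interpret the fold as the effect of
an incomplete Pauli cancellation among three close particles.

\section{Summary}

We have classified the dilute solutions of the FHNC-EL//0 equations near
the first two-body resonance. The instability found in
Ref.~\onlinecite{FKLMZ} is, at low density, a fold on the line
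(\ref{eq:line}). The in-medium scattering length follows the quintic
(\ref{eq:quintic}) and reaches $\frac54a_0$ at the endpoint. No dimer is
bound. The fold is caused by the short-wavelength part of the induced
interaction, and removing that part restores solutions up to a
range-independent value of $\KF|a_0|$.

These are statements about the integral equations, not about the exact
ground state. They are asymptotic, and at the moderate ratios
$|a_0|/\sigma$ of most published calculations the remainders may be
noticeable. We have not treated unbounded cores, solutions outside the
dilute class, or the extended equations of Ref.~\onlinecite{FK}. For the
latter, Eq.~(\ref{eq:three}) suggests a test: one should check whether
the term of order $\rho^2b^6$ in the energy cancels for $\nu=2$.

\appendix

\section{Estimates of the medium terms}
\label{app:est}

\subsection{Kernels and pair function}

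For radial $f$, Newton's theorem gives
$4\pi(G*f)(r)=\int d^3s\,f(s)/\max(r,s)$. Hence
\begin{equation}
\jr|G*f|+\jr^2|\nabla G*f|\lesssim\|f\|_X,\qquad
|G*f|+\jr|\nabla G*f|\lesssim|f|_* .
\label{eq:newton}
\end{equation}
We have $\GF*Y=G*(Y-\mu*Y)$ and, by Plancherel's theorem,
$\|\GF\|_2=C\KF^{-1/2}$. So $\|\GF*Y\|_U\lesssim\|Y\|_X$.

The exchange hole obeys
$|\nabla^j\mu|\lesssim\KF^{3+j}\langle\KF r\rangle^{-4}$ for $j\le2$.
Therefore $|\nabla^j\mu|*r^{-2}\lesssim\KF^{2+j}\langle\KF r\rangle^{-2}$,
and
\begin{equation}
\|\mu*(u_1u_2)\|_U\lesssim\KF\|u_1\|_U\|u_2\|_U .
\end{equation}
For small $\eps$, the right side of Eq.~(\ref{eq:u}) is then a
contraction on $\|u\|_U\le c/\KF$. Its fixed point is holomorphic in $Y$
and has $\|u\|_U\lesssim B$. It satisfies $\nabla^2u=Y-h$ and
$\hat W=-t\hat\Gamma/\SF$. Moreover,
\begin{equation}
\|n\|_1\lesssim B^2/\KF,\qquad|\nabla n|\lesssim B^2\jr^{-3},\qquad
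|\mu*n|+\jr|\nabla\mu*n|\lesssim\eps^2 .
\label{eq:n}
\end{equation}

Call $f$ {\em soft of weight $s$\/} if $\|f\|_1\lesssim s$ and
$\|f\|_\infty\lesssim\KF^3s$. Interpolation, and splitting the integral
at $r=1/\KF$, give
\begin{equation}
\|f\|_p\lesssim\KF^{3-3/p}s,\qquad
\int|f|r^{-j}\lesssim\KF^js\quad(j=1,2).
\label{eq:soft}
\end{equation}
The function $\mu*Y$ is soft of weight $B$, and $(\nabla^2\mu)*n$ is soft
of weight $\eps B$. So $h$ is soft of weight $B$, and
$\|\nabla^2u\|_1\lesssim B$. Together with Eqs.~(\ref{eq:newton}) and
(\ref{eq:n}), this proves the bounds on $E$ and $h$ in Eq.~(\ref{eq:L1}).

Let $\hat\Pi=\rho\SF^2/t$, so that $\hat\Pi(0)=3\KF/8\pi^2$. The odd
extension of $\SF^2/p$ equals $p(3-p^2)^2/4$ for $|p|<1$ and $1/p$
otherwise. It is continuously differentiable, and its third derivative is
a finite measure. Its sine transform is therefore $\cO(r^{-3})$ at large
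$r$, and it is bounded at small $r$. Thus $\Pi$ is integrable, and
$\|\Pi\|_1=C\KF$ by scaling. From
\begin{equation}
\hat x=-\hat\Pi\hat W=-\hat\Pi\hat Y+\rho\SF^2\hat n
\end{equation}
we get $\|x\|_1\lesssim\eps$. Here and below we use that multiplication
by $\SF=1-\hat\mu$ has norm at most $2$ on every $L^p$.

\subsection{Induced interaction}

Let $\hat q=\hat x\hat W$. This equals both $-\rho t\hat\Gamma^2$ and
$-\hat\Pi\hat W^2$. With
$q_0=\frac\rho2\sum_j\partial_jn*\partial_jn$, the two forms give
\begin{equation}
q=q_0+2\rho(\nabla^2u)*(u+n),\qquad
\hat q=-\hat\Pi\hat Y^2+2\rho\SF^2\hat Y\hat n+\SF^2\hat q_0 .
\label{eq:q}
\end{equation}
By Eq.~(\ref{eq:n}) and Young's inequality,
$\|q_0\|_{4/3}+\|q_0\|_\infty\lesssim\delta$. Since $\jr^{-1}\in L^4$,
this implies $|q_0|_*\lesssim\delta$. Also
\[
\|\nabla n\|_1\lesssim B\int|u|\jr^{-2}\lesssim B^2|\ln\KF|,
\]
where we use the pointwise bound on $u$ for $r<1/\KF$ and its $L^2$ bound
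outside. Hence
$\|q_0\|_1\lesssim B\eps^3\ln^2\KF\lesssim\eps B$, because
$\eps\le\KF^{1/4}$. The second of Eqs.~(\ref{eq:q}) now gives
$\|q\|_1\lesssim\eps B$.

Write $Q(\xi)=\frac32+\xi Q_1(\xi)$. Since $\|x\|_1$ is small, the power
series of $Q_1$ converges under convolution. It defines a measure
${\cal Q}$ of total variation $\cO(1)$, holomorphic in $Y$. Therefore
\begin{equation}
w=\tfrac32q_0+w_1,\qquad w_1=3\rho(\nabla^2u)*(u+n)+x*{\cal Q}*q .
\end{equation}
The $L^1$ bounds on $q$ and $q_0$ give $\|w_1\|_1\lesssim\eps B$. Because
$x=\rho(\Gamma-\mu*\Gamma)$, we also have
$\|w_1\|_p\lesssim\rho B(\|u\|_p+\|n\|_p)$ for $p=2,\infty$. Thus
\begin{equation}
\|w_1\|_1\lesssim\eps B,\qquad
\|w_1\|_2\lesssim\KF^3B^3+\KF^{5/2}B^2
=\frac{\delta+\delta^{1/2}\eps}{B},\qquad
\|w_1\|_\infty\lesssim\frac\delta B .
\label{eq:w1}
\end{equation}
The Schwarz inequality gives $\int|w_1|\jr^{-2}\lesssim\eta/B$. For any
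radius $L$ we have
$\int|w_1|/\jr\lesssim L^{1/2}\|w_1\|_2+\|w_1\|_1/L$. The best choice of
$L$ yields
\begin{equation}
\int\frac{|w_1|}{\jr}\lesssim\|w_1\|_1^{1/3}\|w_1\|_2^{2/3}
\lesssim\delta^{1/3}\eps^{4/3}+\eps^2\lesssim\eta .
\end{equation}
Since $|u|\lesssim B/\jr$, we conclude that
\begin{equation}
\|w\|_1\lesssim\eps B,\qquad|w|_*+|uw_1|_*\lesssim\eta,\qquad
\|uw\|_X\lesssim B\eta,\qquad\|uq_0\|_X\lesssim B\delta .
\label{eq:wall}
\end{equation}

\subsection{The source term}

For $|\psi|\ge\frac12$ we have $|u/\psi|\lesssim\min(1,B/r)$. Because $h$
is soft of weight $B$,
\begin{equation}
\|uh/\psi\|_X\lesssim\eps B,\qquad|uh/\psi|_*\lesssim\eps^2,\qquad
\int|u^2h/\psi|\lesssim\eps^2B .
\label{eq:uh}
\end{equation}
Now $N=\frac32uq_0+(w+uw_1+uh/\psi)$, and the bracket is $\cO(\eta)$ in
the norm $|\cdot|_*$. With Eqs.~(\ref{eq:wall}) and (\ref{eq:uh}), this
proves Eqs.~(\ref{eq:L2}) and (\ref{eq:L3}).

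The same bounds give $\int N=\hat w(0)+\int uh+\cO(B\eta)$. Since
$\hat x(0)=-\hat\Pi(0)\hat Y(0)$,
\[
\hat w(0)=-\tfrac32\hat\Pi(0)\hat Y(0)^2+\cO(\eps^2B).
\]
In $\int uh$, the terms containing $\mu*n$ or $(\nabla^2\mu)*n$ are
$\cO(\eps^2B)$ by Eqs.~(\ref{eq:n}) and (\ref{eq:soft}). What remains is
$-\int(\GF*Y)(\mu*Y)$. By Parseval's formula this is the second term of
Eq.~(\ref{eq:L4}). The proof of Lemma~\ref{lem} is complete.

\subsection{Modified induced interaction}
\label{app:mod}

Let $\vartheta$ be the function whose transform is $\Theta(k/\KF)$. Like
$h$, the function
$\vartheta*W=\vartheta*Y+\half(\nabla^2\vartheta)*n$ is soft of weight
$B$. The term $w_\Theta$ proportional to $\Theta$ in Eq.~(\ref{eq:mod})
is its convolution with a function of $L^1$ norm $\cO(\eps)$. So
$w_\Theta$ is soft of weight $\eps B$, and Eq.~(\ref{eq:soft}) gives
\[
\|w_\Theta\|_1\lesssim\eps B,\qquad
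|w_\Theta|_*+|uw_\Theta|_*\lesssim\eps^2,\qquad
\|uw_\Theta\|_X\lesssim\eps^2B .
\]
It therefore contributes only to the remainders of Lemma~\ref{lem} and to
$\hat w(0)$. These bounds, those of the first subsection, and
Eq.~(\ref{eq:uh}) require only that $\eps$ be small. The parameter
$\delta$ and the condition $\delta\le1$ enter solely through the term
proportional to $\gamma$. This gives the two versions of the lemma used
in Theorem~\ref{thm:cut}.

\section{The three-body constant}
\label{app:K}

Let $\chi=r\phi$ and $f=\chi^2/r$, and let $\star$ denote convolution on
the half line. The formula for the convolution of radial functions gives
\[
\frac{d}{dr}\bigl[r\,(\phi^2*\phi^2)\bigr]
=2\pi\Bigl[2\int_0^\infty\!ds\,f(s)f(r+s)-(f\star f)(r)\Bigr].
\]
Insert this in Eq.~(\ref{eq:K}) and integrate by parts. The result is
\begin{equation}
K=24\pi^2\int_0^\infty dr\,f\,(f\star f)' .
\label{eq:K1}
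\end{equation}
We have $\chi''=v_*\chi$, $\chi'(0)>0$ and $\chi(\infty)=1$. By
assumption (b), $\chi$ is first convex and then concave, so $\chi'\ge0$.
Hence $f=\int f_s\,d\omega(s)$, where $f_s(r)$ equals $1/r$ for $r>s$ and
vanishes otherwise, and $d\omega=(\chi^2)'ds$ is a probability measure.
Symmetrizing Eq.~(\ref{eq:K1}) gives
\[
K=8\pi^2\int(I_1+I_2+I_3)\,d\omega(s_1)\,d\omega(s_2)\,d\omega(s_3),
\qquad I_3=\int_{s_3}^\infty\frac{dr}r\,H'(r),
\]
with $I_1$ and $I_2$ defined cyclically. Here
\[
H(r)=(f_{s_1}\star f_{s_2})(r)
=\frac1r\ln\frac{(r-s_1)(r-s_2)}{s_1s_2}
\]
for $r>s_1+s_2$, and $H=0$ otherwise. The order of integration may be
changed because $\int dr\,|H'|/r\lesssim1/s_1s_2$ and $(\chi^2)'=\cO(s)$
at the origin.

It suffices to show that $I_1+I_2+I_3>0$ when $s_3$ is the largest
variable. If $s_3\le s_1+s_2$, integration by parts gives
\[
I_3=P(s_1,s_2)\equiv\int_{s_1}^\infty\!\!\int_{s_2}^\infty
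\frac{dr\,ds}{rs(r+s)^2}>0 .
\]
For the same reason $I_1=P(s_2,s_3)$ and $I_2=P(s_1,s_3)$ whenever $s_3$
is the largest. This settles the case $s_3\le s_1+s_2$. For
$s_3>s_1+s_2$,
\[
\frac{\partial}{\partial s_3}(I_1+I_2+I_3)
=-\frac1{s_3}\frac{\partial}{\partial s_3}
\left[\frac1{s_3}\sum_{j=1,2}\ln\frac{s_3-s_j}{s_3+s_j}\right]<0 ,
\]
since the bracket is increasing. The sum tends to zero as
$s_3\to\infty$, so it is positive here too. Hence $K>0$.

For applications, Eq.~(\ref{eq:K}) can be written as
\begin{equation}
\frac1{R^2}=\frac8{\pi^2}\int_0^\infty dk\,k\,{\cal F}^3(k),\qquad
{\cal F}(k)=\int_0^\infty\frac{dr}{r}\,\chi^2(r)\sin kr .
\end{equation}
For the square well, $\chi=\sin(\pi r/2)$ for $r<1$ and $\chi=1$ beyond.
Then ${\cal F}=\frac\pi2-\frac12{\rm Si}(k)
-\frac14[{\rm Si}(k+\pi)+{\rm Si}(k-\pi)]$. For the P\"oschl-Teller
potential, $\chi=\tanh r$ and
${\cal F}=\int_k^\infty dk'\,(\pi k'/2)/\sinh(\pi k'/2)$.

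\end{document}
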